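# Inference with Random Forests under Arbitrary Feature Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Confidence intervals for random forests and causal forests are often reported for data whose features are discrete, collinear, unbounded, or confined to a low-dimensional set. The theorem of Wager and Athey that justifies these intervals assumes a feature density bounded away from zero and infinity on a cube. We remove this assumption. For every feature distribution on $\mathbb R^d$, with ties broken at random, honest regular random-split forests are asymptotically Gaussian and centered, and the infinitesimal jackknife is consistent, at all test points outside a set of vanishing probability. The fraction of the population covered by the intervals of a single fitted forest converges to the nominal level. These conclusions hold for subsamples of size $n^\beta$ with $\beta_*<\beta<1$, where $\beta_*$ is explicit and strictly below the exponent of Wager and Athey, and they extend to leaves of polynomial size. We prove that $\beta_*$ is the exact threshold in every dimension $d\ge2$, and that exceptional test points cannot be avoided.

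## 1 Introduction

A study of treatment heterogeneity might record a patient's sex, number of earlier admissions, height, weight and body-mass index. Such features have no joint density: some are discrete, and one is a function of two others. Even when a density exists, it is seldom bounded below on a rectangle. Analysts turn to forests partly because forests can be run on such data without modeling the features. It is natural to ask whether the accompanying confidence intervals are equally indifferent to the feature distribution.

The basic guarantee is due to Wager and Athey (2018, Theorems 1 and 11). Their trees are honest, leave a fraction $\alpha\le0.2$ of a node on each side of every split, and split on each feature with probability at least $\pi/d$. For features that are uniform on $[0,1]^d$, or have a density bounded above and below, they obtain centered Gaussian limits and a consistent variance estimate when the subsample size is $s\asymp n^\beta$ with

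$$\beta_{\min}:=\Big(1+\frac\pi d\,\frac{\log(1/(1-\alpha))}{\log(1/\alpha)}\Big)^{-1}<\beta<1. \tag{1}$$

The density enters their argument twice. To bound the bias, they use that a split removing a fixed fraction of a node's observations also removes a fixed fraction of its length. To bound the variance from below, they use that only polylogarithmically many observations can share a leaf with a given test point. Both facts are false for general distributions. So is the conclusion: we exhibit a forest that meets all their conditions on the trees and is inconsistent on a set of test points of positive probability.

We show that, at any given large sample size, such failures are confined to a small part of the population. For a test point drawn from the feature distribution, as in the simulations of Wager and Athey, the intervals are asymptotically valid whatever that distribution is. The permissible subsample sizes also widen, and we determine their exact lower exponent $\beta_*$. For $d=2$, $\pi=1$ and $\alpha=0.2$, the requirement $\beta>0.935$ becomes approximately $\beta>0.699$.

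### 1.1 Related Work

The analysis of Wager and Athey rests on the potential nearest neighbors of Lin and Jeon (2006). Its extensions to generalized and local linear forests (Athey, Tibshirani and Wager, 2019; Friedberg et al., 2021) retain the density assumption. General theorems for subsampled ensembles (Mentch and Hooker, 2016; Peng, Coleman and Mentch, 2022; Ritzwoller and Syrgkanis, 2024) and for their jackknife variance estimates (Peng, Mentch and Stefanski, 2021) need a lower bound on the variance of the Hájek projection. We supply such a bound for every feature distribution.

The closest results without a density assume some other structure. Syrgkanis and Zampetakis (2020) treat binary features, and Huo, Fan and Han (2023) study causal forests for data on a manifold. Khosravi, Lewis and Syrgkanis (2019) prove asymptotic normality for subsampled nearest neighbors under a local doubling condition. We know of no earlier centered limit theorem for the trees of Wager and Athey under arbitrary feature distributions.

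On the side of bias, Duroux and Scornet (2018) and Klusowski (2021) give rates for median forests with uniform features. Zhang, Ji and Bradic (2024) and Bettinger, Portier and Saumard (2026) obtain faster rates by replacing the random-split rule. Consistency of median trees, without a rate, is classical for all distributions with nonatomic marginals (Devroye, Györfi and Lugosi, 1996, Theorem 20.2), and we borrow from that argument the passage to uniform marginals.

## 2 Causal Forests without a Feature Density

### 2.1 Treatment Estimation with General Features

We observe independent copies $Z_i=(X_i,W_i,Y_i)$, $i\le n$, of $(X,W,Y)\in\mathbb R^d\times\{0,1\}\times\mathbb R$, with $d$ fixed. The law $P$ of $X$ is arbitrary. Put

$$\mu_w(x)=\mathbb E[Y\mid X=x,W=w],\qquad \tau=\mu_1-\mu_0,\qquad \varepsilon=Y-\mu_W(X).$$

Under unconfoundedness and overlap, $\tau$ is the conditional average treatment effect. Regression is included as the case of a single arm, with $W\equiv1$ and $\mu_0\equiv0$.

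**Assumption 1.** For each $w$, the variable $\mu_w(X)$ has finite moments of all orders, and for $P$-almost every $x$,

$$\limsup_{y\to x}\frac{|\mu_w(y)-\mu_w(x)|}{\|y-x\|}<\infty .$$

There are constants $v,\delta>0$ and $M\ge1$ with $\mathbb E[\varepsilon^2\mid X,W]\ge v$ and $\mathbb E[|\varepsilon|^{2+\delta}\mid X,W]\le M$.

Thus the conditional means may jump across $P$-null surfaces. The conditional variances need not be continuous.

If a feature has atoms, balanced splits require a rule for ties. We give every observation and test point independent uniform variables $U_1,\dots,U_d$, and order the $j$-th feature lexicographically by $(X_j,U_j)$. These variables are drawn once for the whole forest and are regarded as part of $X$. They play no role when the marginals are continuous.

### 2.2 Admissible Trees and Forests

A tree partitions feature space by axis-aligned splits, using $s$ observations and auxiliary randomness $\xi$. We include in $\xi$ a uniformly random ordering of the observations. This makes the tree symmetric, and changes nothing if it already was. Fix $\alpha\in(0,1/2]$ and $\pi\in(0,1]$, and write $p=\pi/d$. The integers $1\le k\le K$ may depend on $n$, and $K\ge\log n$.

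**Definition 1.** A tree is *admissible* if the following hold.

1. *Honesty.* A set $\mathcal I$ of at least $s/3$ *estimation points* is chosen using $\xi$ alone. The splits may depend on everything except the responses $Y_i$, $i\in\mathcal I$.
2. *Regular random splits.* Every node with $m>K$ estimation points is split, and each child receives at least $\lfloor\alpha m\rfloor$ of them. Given the data, $\mathcal I$, and the splits leading to such a node, each feature is used with probability at least $p$.
3. *Leaf size.* With probability at least $1-1/n$, every leaf has at least $k$ estimation points from each arm. Otherwise we say that the tree *fails*.

The regression trees of Wager and Athey, both standard and double-sample, are admissible with $K=\max(2k,\lceil\log n\rceil)$.

For causal trees with propensities bounded away from 0 and 1, take $K$ to be a large constant multiple of $k+\log n$, and split a smaller node only if both children keep $k$ points from each arm. To check part 3, condition on the features. Boxes cut out at most $(s+1)^{2d}$ subsets of the estimation points. By Chernoff's bound, with probability at least $1-1/n$, all such subsets of size at least $\lfloor\alpha K\rfloor$ contain $k$ points from each arm. One tree therefore serves all test points.

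Let $L(x)$ be the leaf containing $x$. The tree predicts $T(x)=\sum_{i\le s}S_i(x)Y_i$, where

$$S_i(x)=\frac{2W_i-1}{\#\{i'\in\mathcal I:X_{i'}\in L(x),\ W_{i'}=W_i\}}$$

if $i\in\mathcal I$, $X_i\in L(x)$ and the tree does not fail, and $S_i(x)=0$ otherwise.

Let $\mathbb E_*$ average over $\xi$ and a uniformly random subsample $\mathcal S\subset\{1,\dots,n\}$ of size $s$, and put $N_i=1\{i\in\mathcal S\}$. The forest and its infinitesimal jackknife (Wager, Hastie and Efron, 2014; Wager and Athey, 2018) are

$$\hat\tau(x)=\mathbb E_*T(x),\qquad \widehat V_{IJ}(x)=\frac{n-1}{n}\Big(\frac n{n-s}\Big)^2\sum_{i=1}^n\operatorname{Cov}_*(T(x),N_i)^2 .$$

## 3 Asymptotic Theory for Arbitrary Features

Define $\gamma\in(0,1]$ and $\beta_*$ by

$$p\,(1-\alpha)^{1-\gamma}+(1-p)\,2^{\gamma}=1,\qquad \beta_*=\frac1{1+2\gamma}. \tag{2}$$

The root is unique, because the left side of the first equation increases strictly from $1-p\alpha$ at $\gamma=0$ to $2-p$ at $\gamma=1$.

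**Theorem 1.** *Let $P$ be any distribution on $\mathbb R^d$, let Assumption 1 hold, and let the trees be admissible. Suppose that, for some $\beta>\beta_*$,*

$$\frac sK\ge n^\beta,\qquad \frac Kk=n^{o(1)},\qquad \frac sn\,\frac Kk\,(\log n)^{2d}\to0. \tag{3}$$

*Then there are deterministic sets $G_n$ with $P(G_n)\to1$, and deterministic $\sigma_n(x)$ with $\sigma_n^2(x)=n^{o(1)}s/(nk)$ and $\sigma_n(x)\to0$ uniformly on $G_n$, such that for every sequence $x_n\in G_n$,*

$$\frac{\hat\tau(x_n)-\tau(x_n)}{\sigma_n(x_n)}\Rightarrow\mathcal N(0,1),\qquad \frac{\widehat V_{IJ}(x_n)}{\sigma_n^2(x_n)}\to_p1. \tag{4}$$

*Moreover, for every $z>0$, with $\Phi$ the standard normal distribution function,*

$$P\Big\{x:\ |\hat\tau(x)-\tau(x)|\le z\,\widehat V_{IJ}(x)^{1/2}\Big\}\to_p2\Phi(z)-1. \tag{5}$$

For fixed $k$ and $K\asymp\log n$, condition (3) permits $s\asymp n^\beta$ for every $\beta\in(\beta_*,1)$. It also permits polynomially large leaves, in which case the threshold applies to $s/k$. Theorem 8 shows that $\beta_*$ cannot be lowered.

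**Remark 1** (size of the threshold). We always have $\beta_*<\beta_{\min}$. Indeed, $(1-\alpha)^{-\gamma}\le2^\gamma$, so (2) gives $1\le2^\gamma(1-p\alpha)$ and hence $\gamma>p\alpha$. The ratio of logarithms in (1) is at most $2\alpha$. For $\alpha=0.2$ and $\pi=1$ the values are:

| | $d=2$ | $d=5$ | $d=10$ |
|---|---|---|---|
| $\beta_{\min}$ | 0.935 | 0.973 | 0.986 |
| $\beta_*$ | 0.699 | 0.883 | 0.942 |

For median splits and $\pi=1$ we get $\gamma=-\log_2(1-1/(2d))$. This is the exponent that Klusowski (2021) obtained for uniform features.

**Remark 2** (subgroups and out-of-bag intervals). We have $Q(G_n)\to1$ for every $Q\ll P$, so coverage is also asymptotically nominal within any fixed subgroup of positive probability. Since $X_i$ is independent of the other observations, the theorem also applies to the interval for $\tau(X_i)$ computed without observation $i$.

From now on we work on the rank scale. Let $F_j$ be the distribution function of $X_j$, and set

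$$V_j=F_j(X_j-)+U_j\{F_j(X_j)-F_j(X_j-)\}.$$

Then $V_j$ is uniform and $X_j=F_j^{-1}(V_j)$ almost surely (Rüschendorf, 2009). Up to null sets, a split on $X_j$ is a split on $V_j$. The monotone functions $F_j^{-1}$ are differentiable Lebesgue-almost everywhere, so Assumption 1 carries over to $V$. We may therefore assume that **$P$ is a distribution on $[0,1)^d$ with uniform marginals**. It may still be singular.

A *box* is a product of intervals, and its diameter is the sum of its side lengths. The bounds below hold for all large $n$ under (3).

### 3.1 Bias and Crossing Numbers

We first record that a box with few observations has little mass.

**Lemma 2.** *Let $C_0=96(d+1)$. With probability at least $1-n^{-2}$, every box containing at most $K$ estimation points has $P$-mass at most $C_0K/s$.*

A balanced split need not shorten the node containing a given point. However, the total width of a family of boxes is an integral of the number of boxes that meet a hyperplane, and this number can be bounded from counts alone. The recursion is the one used for partial match queries in $k$-d trees (Lee and Wong, 1977; Flajolet and Puech, 1986; for random directions, Martínez, Panholzer and Prodinger, 2001).

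Call a node a *cell* if it has at most $K$ estimation points and its parent has more. The cells partition the cube, and each leaf lies in a cell.

**Lemma 3.** *For an admissible tree, let $\nu_j(t)$ be the number of cells that meet $\{x:x_j=t\}$. Then, for all $j$ and $t$,*

$$\mathbb E\,\nu_j(t)\le\Big(\frac{2s}{\alpha K}\Big)^{1-\gamma}.$$

**Theorem 4.** *For an admissible tree,*

$$\int\mathbb E[\operatorname{diam}L(x)]\,P(dx)\le C\,(K/s)^\gamma,$$

*where $C$ depends only on $d$ and $\alpha$.*

### 3.2 Incrementality and Dyadic Hulls

Let $\kappa_x(X_1,W_1)=\mathbb E[S_1(x)\mid X_1,W_1]$. The scale in Theorem 1 is

$$\sigma_n^2(x)=\frac{s^2}n\,\mathbb E\big[\kappa_x(X_1,W_1)^2\varepsilon_1^2\big]. \tag{6}$$

To bound it from below, we need a deterministic set of small mass that often contains $L(x)$. Counting potential nearest neighbors cannot provide one: in the example of Proposition 9, most test points have order $s$ of them. We use the disjointness of the leaves instead.

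Let $J=\lceil2\log_2n\rceil$ and $\ell=(J+1)^d$. Let $\mathcal D$ be the family of products of dyadic intervals $[i2^{-j},(i+1)2^{-j})\subset[0,1)$ with $0\le j\le J$, where the sides may have different lengths. Each point lies in exactly $\ell$ members of $\mathcal D$. The *hull* $\widehat A$ of a box $A$ is the smallest member of $\mathcal D$ containing it. Filing a rectangle under its smallest enclosing dyadic cell is a familiar device in geometric data structures (Kedem, 1982).

**Lemma 5.** *If $A_1,A_2,\dots$ are disjoint boxes whose sides are all longer than $2^{-J}$, then $\sum_iP(\widehat A_i)\le\ell$.*

Most leaves therefore have hulls of small mass, and only $\ell$ hulls are available to any one test point. A second-moment argument, as in Lemma 4 of Wager and Athey, then gives the required bound.

**Theorem 6.** *Suppose that parts 1 and 3 of Definition 1 hold and that every leaf has at most $K$ estimation points. Then, for every $\lambda\ge1$,*

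$$P\Big\{x:\ \mathbb E[\kappa_x^2]<\frac1{4\lambda\ell^2Ks}\Big\}\le\frac{2C_0}\lambda+\frac6n .$$

This result uses neither balanced nor randomized splits.

### 3.3 Subsampling and the Infinitesimal Jackknife

For a function $f$ of the subsample $\mathcal S$, define

$$\|f\|_{IJ}^2=\frac{n-1}n\Big(\frac n{n-s}\Big)^2\sum_{i=1}^n\operatorname{Cov}_*(f,N_i)^2 .$$

Then $\|\cdot\|_{IJ}$ is a seminorm that vanishes on constants, and $\widehat V_{IJ}(x)=\|\mathbb E_\xi T(x)\|_{IJ}^2$.

**Lemma 7.** *Let $s\le n/2$.*

*(a) If $f(\mathcal S)=g(Z_{\mathcal S})$ for a symmetric square-integrable $g$, then*

$$\operatorname{Var}(\mathbb E_*f)\le\frac sn\operatorname{Var}g,\qquad \mathbb E\|f\|_{IJ}^2\le2\,\frac sn\operatorname{Var}g .$$

*If also $\mathbb E[g\mid Z_1]=0$, these bounds improve to $(s/n)^2\operatorname{Var}g$ and $4(s/n)^2\operatorname{Var}g$.*

*(b) Every $f$ satisfies $\|f\|_{IJ}\le2(\log n)\,\mathbb E_*|f|+12\max|f|/n$.*

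Part (a) is the ANOVA calculation of Efron and Stein (1981), also used by Wager and Athey. Part (b) is a crude version of the level-one inequality of Talagrand (1996). It lets us handle large leaves, for which the approximation error of a single tree may vary more than its noise.

## 4 Limits of Distribution-Free Inference

Lemma 3 is tight when the hyperplane always falls in the larger child of a parallel split. One might expect this to affect only the few test points close to the hyperplane. In fact it can bias the forest at nearly all test points.

**Theorem 8.** *Fix $d\ge2$, $\alpha\in(0,1/2)$, $\pi\in(0,1]$ and $k\ge1$, and let $s\asymp n^\beta$ with $0<\beta<\beta_*$. For every sufficiently small $\epsilon>0$, there are a feature distribution with continuous marginals, bounded infinitely differentiable conditional means, and admissible trees with $K=O(\log^2n)$ such that, with standard Gaussian noise,*

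$$\frac{\hat\tau(x)-\tau(x)}{\widehat V_{IJ}(x)^{1/2}}\to_p\infty$$

*for all $x$ in a set of $P$-probability $1-\epsilon$. This holds both for regression forests and for causal forests. In the regression case with $\alpha\le1/3$, the trees satisfy Definitions 2–5 of Wager and Athey (2018) as stated there.*

Below $\beta_*$, the limiting coverage can therefore be arbitrarily close to zero. The next result shows that the moving sets $G_n$ cannot be replaced by one set of full probability, for any subsampling exponent.

**Proposition 9.** *Let $d=2$, $\alpha<1/2$, $k$ be fixed, and $s=\lceil n^\beta\rceil$ with $0<\beta<1$. There are a distribution satisfying Assumption 1 and admissible regression trees with $K=O(\log n)$ for which $\hat\tau(x)$ is inconsistent at every $x$ in a set of positive $P$-probability. For $\alpha\le1/3$, these trees also satisfy the definitions of Wager and Athey.*

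## 5 Discussion

Forest confidence intervals need no model for the features when coverage is assessed over the population. The number of leaves must grow faster than $n^{\beta_*}$, and this exponent is optimal. Coverage at a prescribed point is a different matter. Theorem 1 does not assert it, and Proposition 9 shows that it requires some assumption on the features, such as the one made by Wager and Athey.

We have not settled the boundary case $s\asymp n^{\beta_*}$, and we do not claim that the power of $\log n$ in (3) is optimal. Like Wager and Athey, we keep the dimension fixed and ignore the Monte Carlo error from using finitely many trees.

## Appendix A: Proofs

**Notation.** The positive constants $c$ and $C$ do not depend on $n$ and may change from line to line.

**Proof of Theorem 1.** By Assumption 1, for $P$-almost every $x$ there is a finite $\Lambda(x)\ge\max_w|\mu_w(x)|$ such that, for each $w$ and $P$-almost every $y$,

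$$|\mu_w(y)-\mu_w(x)|\le\Lambda(x)\,(1+|\mu_w(y)|)\,\|y-x\|_1. \tag{7}$$

Near $x$ this is the assumed local bound, and away from $x$ it follows from the triangle inequality. We take the smallest such $\Lambda(x)$, which is measurable because it is given by an essential supremum.

By (3), we can choose $\omega_n\to\infty$ with $\omega_n\le\log n$ and

$$\eta_n:=\omega_n\ell^2\,\frac{sK}{nk}\to0 .$$

Let $G_n$ be the set of $x$ for which

$$\Lambda(x)\le\omega_n,\qquad \mathbb E[\operatorname{diam}L(x)]\le\omega_n(K/s)^\gamma,\qquad \mathbb E[\kappa_x^2]\ge\frac1{4\omega_n\ell^2Ks}.$$

Theorem 4 with Markov's inequality, together with Theorem 6, gives $P(G_n)\to1$. On $G_n$, definition (6) yields

$$\sigma_n^2(x)\ge\frac{v\,s}{4\omega_n\ell^2Kn}. \tag{8}$$

Fix $x=x_n\in G_n$ and drop it from the notation. Write $T=T'+T''$, where

$$T'=\sum_iS_i\varepsilon_i,\qquad T''=\sum_iS_i\,\mu_{W_i}(X_i).$$

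The weights are functions of $\xi$, the pairs $(X_i,W_i)$, and the responses outside $\mathcal I$. Given these, the $\varepsilon_i$ with $i\in\mathcal I$ are independent and centered. Also, $S_1$ never depends on $Y_1$. Since $\sum_iS_i^2\le2/k$, we obtain

$$\mathbb E[T'^2]\le2M/k,\qquad \mathbb E[T'\mid Z_1]=\kappa(X_1,W_1)\,\varepsilon_1 .$$

Projection reduces variance, so $\sigma_n^2\le(s/n)\operatorname{Var}T'\le2Ms/(nk)$. With (8), this gives the stated order of $\sigma_n$.

Now decompose $\mathbb E_\xi T-\tau(x)=f_1+f_2+f_3$ as a function of the subsample, where

$$f_1=\sum_{i\in\mathcal S}\kappa(X_i,W_i)\varepsilon_i,\qquad f_2=\mathbb E_\xi T'-f_1,\qquad f_3=\mathbb E_\xi T''-\tau(x).$$

*The linear term.* Put $\zeta_i=s\,\kappa(X_i,W_i)\varepsilon_i/(n\sigma_n)$. These variables are independent, identically distributed and centered, and $\sum_{i\le n}\mathbb E\zeta_i^2=1$. Since $|\kappa|\le1/k$, (8) gives $(s\kappa/(n\sigma_n))^2\le4\eta_n/v$. Hence

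$$\sum_{i\le n}\mathbb E|\zeta_i|^{2+\delta}\le\frac Mv\Big(\frac{4\eta_n}v\Big)^{\delta/2}\to0. \tag{9}$$

Lyapunov's condition (9) implies both $\sum\zeta_i\Rightarrow\mathcal N(0,1)$ and $\sum\zeta_i^2\to_p1$. Direct calculation gives

$$\frac{\mathbb E_*f_1}{\sigma_n}=\sum_i\zeta_i,\qquad \frac{\|f_1\|_{IJ}^2}{\sigma_n^2}=\frac n{n-1}\sum_i(\zeta_i-\bar\zeta)^2\to_p1 .$$

*The higher-order noise terms.* The kernel of $f_2$ has conditional mean zero given $Z_1$, and variance at most $2M/k$. By Lemma 7(a) and (8),

$$\mathbb E\big[(\mathbb E_*f_2)^2+\|f_2\|_{IJ}^2\big]\le\frac{10Ms^2}{n^2k}\le\frac{40M}{v}\,\eta_n\sigma_n^2=o(\sigma_n^2).$$

*The approximation error.* Let $H_n=1+\max_{i\le n,\,w}|\mu_w(X_i)|$. The moment assumption gives $H_n=O_p(n^\epsilon)$ for every $\epsilon>0$. If the tree does not fail, $T''$ is an average of $\mu_1$ minus an average of $\mu_0$ over points of $L(x)$. If it fails, $T''=0$. So (7) gives

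$$|T''-\tau(x)|\le2\omega_nH_n\big(\operatorname{diam}L(x)+1\{\text{failure}\}\big).$$

The last factor is at most $d+1$. Its expectation is at most $\omega_n(K/s)^\gamma+1/n$, and $1/n\le(K/s)^\gamma$. Markov's inequality and Lemma 7(b) now show that, for every $\epsilon>0$,

$$\mathbb E_*|f_3|+\|f_3\|_{IJ}=O_p\big(n^\epsilon(K/s)^\gamma\big).$$

By (8) and (3),

$$\frac{(K/s)^{2\gamma}}{\sigma_n^2}\le n^{1+o(1)}(K/s)^{1+2\gamma}\le n^{1-\beta/\beta_*+o(1)} .$$

Since $\beta>\beta_*$, both $\mathbb E_*f_3$ and $\|f_3\|_{IJ}$ are $o_p(\sigma_n)$. Slutsky's lemma and the triangle inequality for $\|\cdot\|_{IJ}$ prove (4).

*Coverage of a single forest.* The weight $S_1(x)$ vanishes unless $x\in L(X_1)$, so $\int|S_1(x)|\,P(dx)\le P(L(X_1))/k$. Jensen's inequality and Lemma 2 give

$$\iint\mathbb E|\kappa_x\kappa_{x'}|\,P(dx)P(dx')=\mathbb E\Big[\Big(\int|\kappa_x|\,P(dx)\Big)^2\Big]\le C\Big(\frac K{ks}\Big)^2 .$$

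Let $r_n(x,x')$ be the correlation between the sums $\sum\zeta_i$ formed at $x$ and at $x'$. By (8) and (3),

$$\iint_{G_n\times G_n}|r_n|\,dP\,dP\le C\,\omega_n\ell^2\Big(\frac Kk\Big)^2\frac Ks\to0 .$$

Hence $r_n\to0$ uniformly on subsets of $G_n\times G_n$ whose $P\otimes P$-probability tends to one. Along any sequence of pairs in these subsets, (9) and the Cramér–Wold device show that the two sums converge to independent standard normals. By the preceding steps, so do the two studentized predictions.

By Fubini's theorem, the first and second moments of the left side of (5) therefore converge to $2\Phi(z)-1$ and its square. This proves (5). ∎

### A.1 Bounding the Diameter of the Leaves

**Proof of Lemma 2.** Because the marginals are uniform, a box of mass greater than $C_0K/s$ contains an open box with corners in $s^{-1}\mathbb Z^d$ and mass at least $(C_0K-2d)/s\ge C_0K/(2s)$. Given $\mathcal I$, the number of estimation points in such a grid box is binomial with mean at least $C_0K/6\ge2K$. By Chernoff's bound, it is at most $K$ with probability at most $e^{-C_0K/48}\le n^{-2d-2}$. There are at most $(s+1)^{2d}\le n^{2d}$ grid boxes, and a union bound finishes the proof. ∎

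**Proof of Lemma 3.** Condition on the data and on $\mathcal I$, and put $\rho=1-\gamma\in[0,1)$. A cell, or an ancestor of a cell, has $m\ge\alpha K-1$ estimation points. Thus $m-1/\alpha\ge\alpha K/2$ for large $n$. Give such a node the potential $\Psi=(m-1/\alpha)^\rho$.

Consider a node with $m>K$ that meets the hyperplane. If it is split on feature $j$, exactly one child meets the hyperplane. That child has $m'\le(1-\alpha)m+1$ points, so

$$m'-1/\alpha\le(1-\alpha)(m-1/\alpha),$$

and its potential is at most $(1-\alpha)^\rho\Psi$. If the node is split on another feature, both children meet the hyperplane. By concavity, their potentials sum to at most $2^{1-\rho}\Psi$.

The first bound is the smaller one, and it applies with conditional probability at least $p$. By (2), the expected total potential of the children that meet the hyperplane is at most

$$\{p(1-\alpha)^\rho+(1-p)2^{1-\rho}\}\,\Psi=\Psi .$$

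By induction on $m$, the expected total potential of the cells that meet the hyperplane is at most the potential of the root, and so at most $s^\rho$. Each cell has potential at least $(\alpha K/2)^\rho$, which gives the claim. ∎

**Proof of Theorem 4.** The $j$-th side lengths of the cells sum to $\int_0^1\nu_j(t)\,dt$. On the event of Lemma 2,

$$\int\operatorname{diam}L(x)\,P(dx)\le\sum_{\text{cells }A}P(A)\operatorname{diam}A\le\frac{C_0K}s\sum_{j=1}^d\int_0^1\nu_j(t)\,dt .$$

Take expectations and apply Lemma 3. The complementary event contributes at most $d/n^2$. ∎

### A.2 Bounding the Incrementality

**Proof of Lemma 5.** Each side of $\widehat A_i$ is longer than $2^{-J}$, so its two halves are among the allowed dyadic intervals. By minimality, the corresponding side of $A_i$ lies in neither half, and therefore contains the midpoint. Thus $A_i$ contains the center of $\widehat A_i$. It follows that disjoint boxes have distinct hulls, and

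$$\sum_iP(\widehat A_i)\le\sum_{D\in\mathcal D}P(D)=\ell .\qquad∎$$

**Proof of Theorem 6.** Put $t=\lambda\ell K/s$. Call a tree *bad at $x$* if it fails or if $P(\widehat{L(x)})>t$.

Suppose that the tree does not fail and that the event of Lemma 2 occurs. There are then at most $s$ leaves. Since the marginals are uniform, the leaves with a side of length at most $2^{-J}$ have total mass at most $s2^{-J}\le1/n$. By Lemma 5, at most $\ell/t$ of the other leaves have a hull of mass greater than $t$, and each of these leaves has mass at most $C_0K/s$. Adding the probabilities of the two excluded events, we get

$$\int\mathbb P(\text{bad at }x)\,P(dx)\le\frac{C_0}\lambda+\frac3n .$$

So $\mathbb P(\text{bad at }x)\le1/2$ outside a set of $P$-probability at most $2C_0/\lambda+6/n$.

Fix such an $x$. Let $D_x$ be the union of the members of $\mathcal D$ that contain $x$ and have mass at most $t$. This set is deterministic, and $P(D_x)\le\ell t$. If the tree is not bad at $x$, then $L(x)\subset D_x$, and the nonnegative weights $S_i(x)W_i$ sum to one. Exchangeability and the Cauchy–Schwarz inequality give

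$$\frac12\le\mathbb E\sum_{i\le s}S_i(x)W_i1\{X_i\in D_x\}=s\,\mathbb E\big[\kappa_xW_11\{X_1\in D_x\}\big]\le s\,\big(\mathbb E[\kappa_x^2]\,\ell t\big)^{1/2}.$$

Hence $\mathbb E[\kappa_x^2]\ge1/(4s^2\ell t)=1/(4\lambda\ell^2Ks)$. ∎

### A.3 Properties of the Jackknife

**Proof of Lemma 7.** (a) Let $\bar f=\mathbb E_*f$, and let $\bar f_{-i}$ be the average of $f$ over the subsamples that omit $i$. From $\bar f=\mathbb E_*[fN_i]+(1-s/n)\bar f_{-i}$ we get $\operatorname{Cov}_*(f,N_i)=(1-s/n)(\bar f-\bar f_{-i})$. Therefore

$$\|f\|_{IJ}^2=\frac{n-1}n\sum_i(\bar f-\bar f_{-i})^2 .$$

Since $\bar f$ is the mean of the exchangeable variables $\bar f_{-i}$, we have $\mathbb E(\bar f-\bar f_{-i})^2=\operatorname{Var}\bar f_{-i}-\operatorname{Var}\bar f$.

Let $v_r$ be the total variance of the order-$r$ terms in the ANOVA decomposition of $g$, so that $\sum_{r=1}^sv_r=\operatorname{Var}g$. Orthogonality gives $\operatorname{Var}\bar f=\sum_rv_r\binom sr/\binom nr$, and the same formula with $n-1$ in place of $n$ for $\bar f_{-i}$. Hence

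$$\operatorname{Var}\bar f\le\sum_r\Big(\frac sn\Big)^rv_r,\qquad \mathbb E\|f\|_{IJ}^2=\sum_r\frac{(n-1)r}{n-r}\,\frac{\binom sr}{\binom nr}\,v_r\le\sum_r2r\Big(\frac sn\Big)^rv_r .$$

Both $(s/n)^r$ and $r(s/n)^r$ are nonincreasing in $r\ge1$, and $v_1=0$ when $\mathbb E[g\mid Z_1]=0$. All four bounds follow.

(b) For a unit vector $a\in\mathbb R^n$, put

$$\Delta=\sum_ia_i(N_i-s/n)=\sum_{i\in\mathcal S}(a_i-\bar a).$$

The expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement (Hoeffding, 1963, Theorem 4). We have $\sum_i(a_i-\bar a)^2\le1$, and $e^y\le1+y+y^2$ for $|y|\le1$. So $\mathbb E_*e^{\pm\Delta}\le(1+1/n)^s\le e$. Using $|\Delta|\le\log n+e^{|\Delta|}/n$, we obtain

$$\Big|\sum_ia_i\operatorname{Cov}_*(f,N_i)\Big|=|\mathbb E_*[f\Delta]|\le(\log n)\,\mathbb E_*|f|+\frac{2e}n\max|f| .$$

Maximize over $a$ and use $n/(n-s)\le2$. ∎

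### A.4 Lower Bounds

**Proof of Theorem 8.** We first treat regression, allowing any $k\le\lceil\log^2s\rceil$. All $s$ observations are estimation points.

*Parameters.* Since $p\le1/2$, we have $\gamma<1$. Choose $\gamma'\in(\gamma,1)$ with $\beta(1+2\gamma')<1$. For $a\in(\alpha,1/2)$, put

$$u_1=(1-p)2^{\gamma'-1},\qquad u_0=p(1-a)^{1-\gamma'}+u_1 .$$

By (2) and continuity, we can fix $a$ so close to $\alpha$ that $u_0+u_1>1$. We can then fix an integer $r$ with

$$u_1(1+u_0+\dots+u_0^{r-1})\ge1. \tag{10}$$

Let $\epsilon\le1/2$ be so small that $a':=a(1-\epsilon)/(1+2^r\epsilon)>\alpha$. Set $h=(\log s)^3/s$.

*The distribution.* Let $R$ be uniform on $[0,1)$, and let $B$ be an independent Bernoulli$(\epsilon)$ label. Put

$$X=\Big(\frac{R+2B}3,\,R,\dots,R\Big),\qquad Y=B+\varepsilon,$$

with independent standard Gaussian noise. Then $\tau(X)=B$. We may take $\tau$ to be a bounded smooth function of $x_1$ that equals 0 on $[0,1/3]$ and 1 on $[2/3,1]$.

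*A planned tree.* We first define a random tree that does not use the data. Each node independently draws feature 1 with probability $p$, and each other feature with probability $(1-p)/(d-1)\ge p$. A node is split if its mass exceeds $a2^{-r-1}h$.

Nodes are *active* or *inactive*. An inactive node is split at the population median of the drawn feature, and its children are inactive. If the root draws feature 1, it is inactive. Otherwise it is split at a threshold $\theta$ uniform on $[a,1-a]$, and both children are active.

On the support of $P$, every active node will have the form

$$\{B=0,\ R\in[t_1,t_2)\}\cup\{B=1,\ R\in[t_0,t_2)\},\qquad t_0\le t_1,\quad t_2-t_0\le2^r(t_2-t_1). \tag{11}$$

We call $[t_1,t_2)$ its *live interval*, and we call the node *clean* if $t_0=t_1$. An active node is split as follows.

- If it draws feature 1, the threshold is $\{t_1+a(t_2-t_1)\}/3$. The left child is inactive. Passing to the right child is a *trimming move*. It keeps all points with label 1 and multiplies the live length by $1-a$.
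- If it draws another feature, the threshold is $(t_1+t_2)/2$. Passing to a child is a *lower move* or an *upper move*, and halves the live length. An upper move always ends at a clean node. Both children of a clean node are clean.

A child reached by a move is active if it satisfies the last inequality in (11), and inactive otherwise.

An active node has mass at most $(1+2^r\epsilon)(t_2-t_1)$. Each of its children has mass at least $(1-\epsilon)a(t_2-t_1)$. Thus every planned split leaves at least a fraction $a'$ of the mass on each side.

*The fitted tree.* Every node with at least $2k$ observations is split on its drawn feature. We follow the plan as long as the planned split leaves at least $k$ observations, and at least a fraction $\alpha$ of the node, on each side. Once this is not so, or the plan has ended, we use sample medians in that node and all its descendants.

The tree ignores the responses, and its leaves have between $k$ and $2k-1$ observations. It is admissible with $K=\max(2k,\lceil\log n\rceil)$. A median split leaves at least a third of a node on each side, so for $\alpha\le1/3$ the tree also meets the definitions of Wager and Athey.

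Fix $\eta\in(0,1)$ with $a'(1-\eta)/(1+\eta)\ge\alpha$. Let $\mathcal E$ be the event that every planned node $A$ contains between $(1-\eta)sP(A)$ and $(1+\eta)sP(A)$ observations. There are $O(1/h)$ planned nodes, each of mass at least $ch$. Chernoff's bound gives $\mathbb P(\mathcal E^c)\le s^{-2}$ for large $s$. On $\mathcal E$, the whole plan is followed.

*Reaching a small clean node.* Fix a test point $x$ with $B=0$ and $R=t\in(0,1)$. Constants may now depend on $t$. Suppose that the root draws a feature other than 1. Rescale the live interval of the child containing $x$ to $[0,1)$.

The rescaled position of $t$ is $t/\theta$ or $(t-\theta)/(1-\theta)$. Its law therefore has a density bounded below on some dyadic interval $I$, of length $2^{-j}$ say. Every active node of rescaled live length greater than $2^{-r}h$ has enough mass to be split. Down to this length, the law of the rescaled live intervals does not depend on $\theta$. With probability $(1-p)^j$, successive halvings make $I$ the live interval of a clean active node.

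A *word* is a sequence of at most $r$ moves in which the last move, and only the last, is an upper move. Each move retains at least half of the live length. So a word started at a clean active node passes only through active nodes, and it ends at a clean one.

For a word $w$, let $q_w$ be the probability that the features it requires are drawn. Let $\lambda_w\in[2^{-r},1/2]$ be the factor by which it shrinks the live interval. By (10),

$$\sum_wq_w\lambda_w^{1-\gamma'}=u_1(1+u_0+\dots+u_0^{r-1})\ge1. \tag{12}$$

Starting from $I$, concatenate words until the rescaled live length first becomes at most $h$. This gives a finite prefix-free family $\mathcal W$ of move sequences, to which we extend $q$ and $\lambda$ multiplicatively. Repeated use of (12) gives $\sum_{w\in\mathcal W}q_w\lambda_w^{1-\gamma'}\ge1$. Also, $\lambda_w>2^{-r}h$ for all $w\in\mathcal W$.

Call the nodes of the planned tree reached in this way *targets*. They are disjoint and clean, and each has mass at most $h$. Given that $I$ is reached by halvings, the expected total rescaled length of their live intervals is

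$$2^{-j}\sum_{w\in\mathcal W}q_w\lambda_w\ge2^{-j}(2^{-r}h)^{\gamma'} .$$

These rescaled intervals lie in $I$ and are independent of $\theta$. Integrating over $\theta$ gives

$$\mathbb P(x\text{ lies in a target})\ge c\,h^{\gamma'}. \tag{13}$$

*The bias.* On $\mathcal E$, a target contains between $k$ and $2\log^3s$ observations. Each further split shrinks this count by a fixed factor, so at most $C\log\log s$ splits lead from the target to $L(x)$.

Membership in a clean node depends only on $R$. As long as feature 1 is not drawn, the splits along the path of $x$ below a target therefore depend only on $\xi$ and $R_1,\dots,R_s$. Let $\mathcal H$ be the event that $x$ lies in a target with between $k$ and $2\log^3s$ observations, and that the fitting rule, started from this target, reaches the leaf of $x$ without drawing feature 1. By (13),

$$\mathbb P(\mathcal H)\ge(1-p)^{C\log\log s}\,(c\,h^{\gamma'}-s^{-2}).$$

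Both $\mathcal H$ and the set of indices in this leaf are functions of $(\xi,R_1,\dots,R_s)$, and so are independent of the labels. Given $\mathcal H$, the average label over these indices has mean $\epsilon$. On $\mathcal H\cap\mathcal E$, this leaf is the actual leaf $L(x)$. Average labels always lie in $[0,1]$, the noise is centered, and $\tau(x)=0$. Hence

$$\mathbb E\hat\tau(x)-\tau(x)\ge\epsilon\,\mathbb P(\mathcal H)-\mathbb P(\mathcal E^c)\ge c\,s^{-\gamma'}(\log s)^{-C}. \tag{14}$$

On the other hand, $\mathbb E[T(x)^2]$ is bounded. By Lemma 7(a), both $\hat\tau(x)-\mathbb E\hat\tau(x)$ and $\widehat V_{IJ}(x)^{1/2}$ are $O_p(\sqrt{s/n})$. Because $\beta(1+2\gamma')<1$, the bias (14) exceeds $\sqrt{s/n}$ by a positive power of $n$. This proves the regression claim on the set $\{B=0,\ 0<R<1\}$, which has probability $1-\epsilon$.

*Causal forests.* Let $W$ be an independent fair coin, and let $Y=WB+\varepsilon$. Grow the tree above with minimum leaf size $\lceil\log^2s\rceil$, ignoring $W$. Every leaf then has $k$ points from each arm, except with probability $O(se^{-c\log^2s})\le1/n$. So the tree is admissible.

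Given the features, $\xi$, and the number treated in each leaf, the treated points of a leaf form a uniformly random subset of it. Unless the tree fails, the conditional mean of $T(x)$ is therefore the average label in $L(x)$. The lower bound (14) changes by at most $1/n$, and the conclusion follows as before. ∎

**Proof of Proposition 9.** Let $R$ be uniform on $[0,1]$, let $B$ be an independent Bernoulli$(1/4)$ label, and put

$$X=\Big(\frac{R+2B}3,\ \frac{1-R+2B}3\Big),\qquad Y=B+\varepsilon,$$

with standard Gaussian noise. Again $\tau(X)=B$ for a smooth bounded $\tau$. The rectangle spanned by a point with label 0 and a point with label 1 contains no other point of the support. So every observation with label 1 is a potential nearest neighbor of every test point with label 0.

The functions $3t/4$ and $3(1-t)/(4-3t)$ both equal $1/2$ at $t=2/3$. Choose a closed interval $I$ around $2/3$ on which both lie in $(\alpha,1-\alpha)$. Since $\sum1/s=\infty$, there are $t_s\in I$ such that every interior point of $I$ lies in $(t_s,t_s+1/s)$ for infinitely many $s$.

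Each node draws its feature by a fair coin. If the root draws feature 1, propose the threshold $t_s/3$. If that split is made and the right child draws feature 2, propose the threshold $(1-t_s-1/s)/3$. Accept a proposal if it leaves at least $k$ observations, and at least a fraction $\alpha$ of the node, on each side. Make all other splits at sample medians, until fewer than $2k$ observations remain. As in the previous proof, these trees are admissible, and they satisfy the definitions of Wager and Athey when $\alpha\le1/3$.

The two proposals cut off population fractions $3t_s/4$ and $3(1-t_s)/(4-3t_s)+O(1/s)$. Both are therefore accepted with probability tending to one. After both splits, the upper right node consists of the points with label 1 and the points with label 0 and $R\in[t_s,t_s+1/s]$. With probability tending to $e^{-3/4}$, the subsample has no point of the second kind, and then every leaf in this node contains only label 1.

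Average labels are always nonnegative. So every $x$ with $B=0$ and $R\in(t_s,t_s+1/s)$ satisfies

$$\mathbb E\hat\tau(x)-\tau(x)\ge\tfrac14e^{-3/4}-o(1).$$

By Lemma 7(a), $\operatorname{Var}\hat\tau(x)\to0$. Finally, $\lceil n^\beta\rceil$ takes every large integer value. Hence $\hat\tau(x)$ is inconsistent whenever $B=0$ and $R$ lies in the interior of $I$. ∎
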